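\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A Higman embedding theorem for ceers]{Finitely presented $*$-universal groups and a Higman embedding theorem for ceers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The word problem of a recursively presented group is a computably enumerable equivalence relation (ceer). Andrews and Ho constructed an infinitely generated $*$-universal group: its word problem is not a universal ceer, but that of each of its nontrivial free products is. They left open whether every non-universal group embeds in a finitely presented non-universal group.

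We show that it does. For every recursively presented group $G$, the direct sum of infinitely many copies of $G$ is a normal subgroup of a finitely presented group, and the quotient has solvable word problem. In particular, there are finitely presented $*$-universal groups. We also show that the infinite sum cannot be replaced by finite powers, even at the level of ceer degrees. This gives a ceer degree which contains a finitely generated recursively presented group but no finitely presented group, answering a question of Andrews, Harrison-Trainor, and Ho.
\end{abstract}

\maketitle

\section{Introduction}

In 1961, Higman \cite{Hi61} proved that every recursively presented group sits inside a finitely presented one. One may ask how much harder the word problem has to become along the way. For the classical reducibilities, it need not become harder at all. Clapham \cite{Cl67} gave an embedding which preserves the Turing degree of the word problem, and Valiev \cite{Va75} gave one which preserves its truth-table degree.

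The question is more delicate if we remember that the word problem is an equivalence relation. For a recursively presented group $G$, let $W_G$ be the relation which holds between two words when they name the same element of $G$. This is a c.e.\ equivalence relation, or \emph{ceer}.

\begin{defn}
Given ceers $E$ and $E'$, we write $E\leq E'$ if some computable function $f$ satisfies $x\mathrel{E}y\Leftrightarrow f(x)\mathrel{E'}f(y)$ for all $x,y$. We write $E\equiv E'$ if $E\le E'\le E$. A ceer is \emph{universal} if every ceer reduces to it, and a group is \emph{universal} if its word problem is.
\end{defn}

Nies and Sorbi \cite{NS18} studied finitely presented groups in the universal degree. Delle Rose, San Mauro, and Sorbi \cite{De23} found infinite ceers whose degrees contain no finitely generated algebra of finite type. Andrews and Ho \cite{AH} then asked for the following analogue of Clapham's theorem: does every non-universal recursively presented group embed effectively in a non-universal finitely presented group? They also found an obstacle.

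\begin{defn}[Andrews--Ho \cite{AH}]
A recursively presented group $G$ is \emph{$*$-universal} if $G$ is not universal, but $G*A$ is universal for every nontrivial recursively presented group $A$.
\end{defn}

They constructed a $*$-universal group, which is abelian and infinitely generated. The standard proofs of Higman's theorem pass through free products, so they send this group to a universal one.

In this paper, we answer their question positively. Write $G^{(\omega)}$ for the direct sum of countably many copies of $G$. In Section \ref{sec:higman}, we show that for every recursively presented $G$ there is an exact sequence
\[
1\longrightarrow G^{(\omega)}\longrightarrow H\longrightarrow Q\longrightarrow 1
\]
in which $H$ is finitely presented and $Q$ has solvable word problem (Theorem \ref{thm:main}). This determines the ceer degree of $H$ exactly:
\[
W_H\equiv W_{G^{(\omega)}\times\Z}.
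\]
In Section \ref{sec:sugs}, we deduce that $H$ is universal only if $G$ is. Hence every $*$-universal group embeds in a finitely presented $*$-universal group. We also show that the finite presentations of $*$-universal groups form a $d$-$\Sigma^0_3$-complete set. For recursive presentations, this was shown in \cite{AH}.

A full analogue of Clapham's theorem would give $W_H\equiv W_G$, at least when $G$ is finitely generated. Andrews, Harrison-Trainor, and Ho \cite{AHH} left open even the weaker question of whether every degree containing a finitely generated recursively presented group contains a finitely presented group. In Section \ref{sec:sharp}, we show that the answer is no, and that very little can be taken off our upper bound.

\begin{defn}
Let $W_G^{<\omega}$ be the ceer on finite tuples of words under which two tuples are equivalent if they have the same length and are equal in $G$ entry by entry.
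\end{defn}

The length of a tuple can code an integer, so for every $n\geq 1$ we have
\[
W_G\ \le\ W_{G^n\times \Z}\ \le\ W_G^{<\omega}\ \le\ W_{G^{(\omega)}\times\Z}.
\]
We construct a finitely generated recursively presented group $G$ so that no finitely presented group $H$, whether or not it contains $G$, satisfies $W_G\le W_H\le W_G^{<\omega}$ (Theorem \ref{thm:sharp}).

Our embedding combines Cornulier's criterion for finite presentability of wreath products \cite{Co06} with the Rips construction \cite{Ri82}. As in the proof of Higman's theorem in \cite[Chapter IV.7]{LS}, which goes back to Valiev, the relators are coded by a Diophantine equation. The difference is that stable letters are only added to a group acting on a direct sum, so the conjugates of $G$ never generate a free product. Higman's theorem has recently been strengthened in another direction, to overgroups of type $F_\infty$ \cite{OAI}. We do not use that work, and we claim no higher finiteness properties for $H$.

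\subsubsection*{Remark on presentations:}
A recursively presented group always comes with a computable set of generators and a c.e.\ set of relators. A homomorphism is \emph{computable} if it is induced by a computable map on words, which is automatic when the domain is finitely generated. A computable embedding of groups is a reduction of their word problems.

\subsubsection*{Remark on notation:}
For a group $A$ and a set $X$, we write $A^X$ for the group of all functions $X\to A$, and $A^{(X)}$ for the subgroup of finitely supported ones. Permutations act on the left, and in $A^X\rtimes\Sym(X)$ we have $\pi T\pi^{-1}=T\circ\pi^{-1}$. If $B$ acts on $X$, then $A\wr_XB=A^{(X)}\rtimes B$. We put $[a,b]=aba^{-1}b^{-1}$.

\section{A Higman embedding theorem for ceers}\label{sec:higman}

\subsection{Algebra preliminaries}

We need two results from the literature on finite presentations.

\begin{thm}[Cornulier \cite{Co06}]\label{thm:cornulier}
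Let $A$ and $B$ be finitely presented groups. Suppose $B$ acts on $X$ with finitely generated point stabilizers and with finitely many orbits on $X^2$. Then $A\wr_XB$ is finitely presented.
\end{thm}

\begin{thm}[Rips \cite{Ri82}]\label{thm:rips}
From a finite presentation of a group $\Delta$ on generators $Y$, one can compute a finite $C'(1/6)$ presentation of a group $\Gamma$ on generators $Y\cup\{k_1,k_2\}$ so that $\langle k_1,k_2\rangle$ is normal in $\Gamma$ and the identity on $Y$ induces an isomorphism $\Gamma/\langle k_1,k_2\rangle\cong\Delta$. In particular, $\Gamma$ has solvable word problem.
\end{thm}

Let $\Lambda$ be the group of permutations $\lambda$ of $\Z$ so that $\lambda(n+2)=\lambda(n)+2$ for all but finitely many $n$. It contains the shift $\sigma\colon n\mapsto n+1$ and all finitely supported permutations. Its elements have finite descriptions with which we can compute, so it has solvable word problem. Let $\Lambda_0$ be the stabilizer of $0$.

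\begin{lem}\label{lem:Lambda}
The group $\Lambda$ is finitely presented and $2$-transitive, and $\Lambda_0$ is finitely generated. For each $\lambda\in\Lambda$, the set $\lambda([0,\infty))$ differs from $[0,\infty)$ by a finite set.
\end{lem}

\begin{proof}
Split $\Z$ into four rays according to sign and parity. Each $\lambda\in\Lambda$ is eventually a translation on each ray, which gives the last claim. By injectivity, the parity of $\lambda(n)-n$ is eventually constant at each end of $\Z$. This defines a homomorphism $\Lambda\to(\Z/2\Z)^2$, whose kernel is Houghton's group on the four rays. That group is finitely presented by Brown \cite{Br87}, and it is isomorphic to its point stabilizers (renumber the ray from which the point was removed). So $\Lambda$ and $\Lambda_0$ have finitely presented subgroups of finite index. The finitely supported permutations give $2$-transitivity.
\end{proof}

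\subsection{Finitely generated groups}

We first pass to a finitely generated group. This is a variant of the wreath product embedding of Neumann and Neumann \cite{NN59}; see \cite{Da15} for another effective version. Let $F_\infty$ be free on $g_0,g_1,\ldots$.

\begin{lem}\label{lem:E}
There is a $3$-generated subgroup $E$ of $F_\infty^{\Z^2}\rtimes\Sym(\Z^2)$ which contains $F_\infty^{(\Z^2)}$. Moreover, we can decide whether a word in the generators of $E$ represents an element of $F_\infty^{(\Z^2)}$, and if so, compute that element.
\end{lem}

\begin{proof}
We call $\{i\}\times\Z$ the $i$-th column. Let $t$ be the permutation $(i,j)\mapsto(i+1,j)$. Let $\delta$ send $(0,j)$ to $(0,j+1)$ and fix all other columns. Let $f$ be the function with $f(2^n,j)=g_n$ for $n,j\ge0$, and with value $1$ elsewhere. Put $E=\langle t,\delta,f\rangle$, $\delta_i=t^i\delta t^{-i}$, and $f_i=t^ift^{-i}$. Then $[f,\delta_{2^n}]$ has value $g_n$ at $(2^n,0)$ and is trivial elsewhere. As $\langle t,\delta\rangle$ is transitive on $\Z^2$, the group $E$ contains $F_\infty^{(\Z^2)}$.

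Consider a word of length $\ell$. If the exponent sum of $t$ is nonzero, the word moves columns and is not in $F_\infty^{(\Z^2)}$. Otherwise, we rewrite it as a product of elements $f_i^{\pm1}$ and $\delta_i^{\pm1}$ with $|i|\le\ell$. The element $f_i$ is supported on the columns $i+2^n$. If $i+2^n=i'+2^{n'}$ with $i\ne i'$, then $\max(2^n,2^{n'})\le 2|i-i'|\le4\ell$. So a column outside $[-\ell,5\ell]$ is affected by none of the $\delta_i$ and by at most one of the $f_i$.

It follows that if some $f_i$ has nonzero exponent sum, then the word is nontrivial on infinitely many columns. If not, it is trivial on all columns outside $[-\ell,5\ell]$. On each remaining column, it is the product of a shift and a function which is trivial for $j<-\ell$ and constant for $j>\ell$. We compute these finitely many data and read off the answer.
\end{proof}

Let $G=F_\infty/R_0$ be recursively presented, where we add trivial generators if $G$ has only finitely many. The subgroup $R_0^{(\Z^2)}$ is normal in $E$, and we put
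\begin{equation}\label{eq:G1}
G_1=E/R_0^{(\Z^2)},\qquad Q_1=G_1/G^{(\Z^2)}=E/F_\infty^{(\Z^2)}.
\end{equation}
By Lemma \ref{lem:E}, $Q_1$ has solvable word problem. Also $G_1=F/R$, where $F$ is free of rank $3$ and $R$ is c.e., uniformly in the presentation of $G$.

\subsection{Finitely presented groups}

\begin{thm}\label{thm:main}
From an index for a recursive presentation of a group $G$, one can compute a finite presentation of a group $H$ with the following property. There is a computable embedding of $G^{(\omega)}$ onto a normal subgroup $J$ of $H$, and $H/J$ is infinite and has solvable word problem. Consequently, $W_H\equiv W_{G^{(\omega)}\times\Z}$.
\end{thm}

\begin{proof}
Let $G_1=F/R$ be as in \eqref{eq:G1}. The idea is to build a finitely presented group $N\rtimes\Gamma_0$ in which $N$ is a direct sum, and in which a single element $\rho$ acts on the various summands by the various elements of $R$. Killing $\rho$ then imposes all of $R$ at once. This may ruin the word problem of the acting group, and we repair it with the Rips construction.

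\subsubsection*{The direct sum}
Let $P=F\wr_\Z\Lambda$, which is finitely presented by Theorem \ref{thm:cornulier} and Lemma \ref{lem:Lambda}. For $g\in F$, let $g^+\in F^\Z$ be $g$ on $[0,\infty)$ and $1$ elsewhere. For each $\lambda\in\Lambda$, the function $[g^+,\lambda]$ has finite support. So conjugation by $g^+$ in $F^\Z\rtimes\Lambda$ restricts to an automorphism $\theta_g$ of $P$, and $g\mapsto\theta_g$ is a homomorphism. Note that
\begin{equation}\label{eq:theta}
\theta_g(\sigma)\sigma^{-1}\ \text{ has value $g$ at $0$ and is trivial elsewhere.}
\end{equation}

Next we code elements of $F$ by integers. Let $a_1,\dots,a_6$ be the generators of $F$ and their inverses, and let $a_0=a_7=1$. Iterating $y\mapsto\lfloor y/8\rfloor$ brings every integer to $0$ or $-1$. Thus there is a unique function $w\colon\Z\to F$ with $w(0)=w(-1)=1$ and
\begin{equation}\label{eq:w}
w(y)=a_{y\bmod8}\cdot w(\lfloor y/8\rfloor)\qquad\text{for all }y\in\Z.
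\end{equation}
It is computable and onto.

Let $R_e$ be the normal closure of the $e$-th c.e.\ subset of $F$. By Matiyasevich's theorem \cite{Ma70} that c.e.\ sets are Diophantine, there is a polynomial $p(e,y,z_1,\dots,z_m)$ with integer coefficients so that, for $e\in\omega$ and $y\in \Z$,
\begin{equation}\label{eq:dioph}
w(y)\in R_e\iff\exists z\in\Z^m\ \ p(e,y,z)=0.
\end{equation}

Let $X=\Z^{4+m}$, whose points we write as $x=(u,s,v,y,z)$ with $z\in\Z^m$. Let $N=P^{(X)}$. The group $\cW=F^X\rtimes\Sym(X)$ acts on $N$: permutations permute the summands, and a function $T\in F^X$ acts on the $x$-th summand by $\theta_{T(x)}$. It also acts on $X$, through $\Sym(X)$.

Call a subgroup $A\le\cW$ \emph{tame} if there are a finitely presented group $\Gamma$ and an epimorphism $\Gamma\to A$ so that the resulting group $N\rtimes\Gamma$ is finitely presented.

\begin{lem}\label{lem:adjoin}
Let $A$ be tame and let $\alpha\in\cW$. Suppose $A$ has a finitely generated subgroup $B$ with finitely many orbits on $X$ and with $\alpha B\alpha^{-1}\le A$. Then $\langle A,\alpha\rangle$ is tame.
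\end{lem}

\begin{proof}
Let $\Gamma\to A$ witness that $A$ is tame. Choose $b_1,\dots,b_r\in\Gamma$ lifting generators of $B$, and choose $b_1',\dots,b_r'\in\Gamma$ lifting the conjugates of those generators by $\alpha$. The finitely presented group
\[
\Gamma'=\langle\Gamma,\tau\mid\tau b_i\tau^{-1}=b_i'\ \ (i\le r)\rangle
\]
maps onto $\langle A,\alpha\rangle$ by $\tau\mapsto\alpha$. (We do not need $\Gamma$ to embed in $\Gamma'$.) We get a presentation of $N\rtimes\Gamma'$ from one of $N\rtimes\Gamma$ by adding $\tau$, the $r$ relations above, and the relations
\begin{equation}\label{eq:action}
\tau n\tau^{-1}=\alpha(n)\qquad(n\in N).
\end{equation}

Since $P$ is finitely generated and $B$ has finitely many orbits on $X$, there is a finite set $S\subseteq N$ whose $B$-orbits generate $N$. Impose \eqref{eq:action} only for $n\in S$. The elements $n\in N$ for which \eqref{eq:action} then holds form a subgroup containing $S$. This subgroup is $B$-invariant: if it contains $n$, then
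\[
\tau\,b_i^{\pm1}nb_i^{\mp1}\,\tau^{-1}=(b_i')^{\pm1}\alpha(n)(b_i')^{\mp1}=\alpha(b_i^{\pm1}nb_i^{\mp1}).
\]
So it is all of $N$, and $N\rtimes\Gamma'$ is finitely presented.
\end{proof}

\subsubsection*{The acting group}
We use the following elements of $\cW$.
\begin{itemize}
\item $C\in F^X$ has value $a_{y\bmod 8}$ if $u=s=0$, and $1$ otherwise.
\item $\beta$ sends $(u,s,v,y,z)$ to $(u,\,s,\,8v+(y\bmod8),\,\lfloor y/8\rfloor,\,z)$.
\item $T\in F^X$ has value $w(y)$ if $u=s=0$, and $1$ otherwise.
\item $\kappa$ adds $1$ to $s$ if $u=0$, and fixes all other points.
\item For $q\in\Z[y,z]$, the permutation $\eta_q$ adds $q(y,z)$ to $u$.
\end{itemize}
Here $\beta$ is the usual baker's map, which moves one digit from $y$ to $v$. Let $\Lambda^{4+m}$ act on $X$ coordinatewise. Let $A_0$ be generated by $\Lambda^{4+m}$, $C$, $\beta$, $T$, $\kappa$, and the $\eta_q$ for all monomials $q$ with $\deg q\le\deg p$.

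\begin{lem}\label{lem:tame}
The group $A_0$ is tame.
\end{lem}

\begin{proof}
The group $\Lambda^{4+m}$ is finitely presented, has finitely generated stabilizers, and has $2^{4+m}$ orbits on $X^2$. So it is tame by Theorem \ref{thm:cornulier}. It contains all translations of $X$. We add the other generators one at a time using Lemma \ref{lem:adjoin}.

Let $B_0$ be generated by $\Lambda_0$ acting on $u$, by $\Lambda_0$ acting on $s$, and by the translations in $v$ and $z$. It is finitely generated. The $B_0$-orbit of a point is determined by $y$, by whether $u=0$, and by whether $s=0$.

The function $C$ commutes with $B_0$ and with the translation $y\mapsto y+8$. Together these have $32$ orbits, so we may add $C$.

The permutation $\beta$ conjugates $v\mapsto v+1$ to $v\mapsto v+8$, conjugates $y\mapsto y+8$ to $y\mapsto y+1$, and commutes with the translations in $u$, $s$, and $z$. So it conjugates a group of translations with $8$ orbits to a group of translations, and we may add $\beta$.

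By \eqref{eq:w}, we have $T=C\cdot(T\circ\beta)=C\beta^{-1}T\beta$. Hence $T\beta^{-1}T^{-1}=C\beta^{-1}$. Also $T$ commutes with $B_0$. The group $\langle B_0,\beta\rangle$ has at most $8$ orbits, since a power of $\beta$ brings $y$ to $0$ or $-1$. So we may add $T$.

The permutation $\kappa$ commutes with $\Lambda_0$ acting on $u$ and with the translations in all other coordinates. Together these have $2$ orbits, so we may add $\kappa$.

Finally, we add the $\eta_q$ in order of degree. For constant $q$ they are translations. For any translation $t$ we have $\eta_qt\eta_q^{-1}=\eta_{q'}t$, where $q'=q-q\circ t^{-1}$ has smaller degree than $q$. As $q\mapsto\eta_q$ is a homomorphism, $\eta_{q'}$ is already present. So we may take $B$ to be the group of all translations.
\end{proof}

Fix $\Gamma_0=\langle Y\mid V\rangle\to A_0$ witnessing tameness, and a finite presentation
\[
N\rtimes\Gamma_0=\langle S\cup Y\mid U\cup V\rangle\qquad\text{with }S\subseteq N.
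\]
After multiplying by consequences of $V$, we may assume that each word in $U$ is freely equal to a product of conjugates of letters from $S^{\pm1}$. None of these choices depends on $G$.

\subsubsection*{Imposing the relations}
Compute $e$ with $R=R_e$, and put $p_e(y,z)=p(e,y,z)$. The element $\kappa_e=\eta_{p_e}\kappa\eta_{p_e}^{-1}$ of $A_0$ adds $1$ to $s$ exactly when $u=p_e(y,z)$. Let $\rho=[T,\kappa_e]$. This is the function $x\mapsto T(x)\,T(\kappa_e^{-1}x)^{-1}$, so
\[
\rho(x)=\begin{cases}
w(y)&\text{if }u=p_e(y,z)=0\text{ and }s=0,\\
w(y)^{-1}&\text{if }u=p_e(y,z)=0\text{ and }s=1,\\
1&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:dioph}, the set of values of $\rho$ is exactly $R$. From the coefficients of $p_e$ we can compute a word $\tilde\rho$ in $Y$ which maps to $\rho$. Put
\[
\Gamma_1=\langle Y\mid V,\tilde\rho\rangle,\qquad M=(R^{(\Z)})^{(X)},\qquad\bar N=N/M=(G_1\wr_\Z\Lambda)^{(X)}.
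\]
The subgroup $M$ is normal in $N$ and $\cW$-invariant. For $r\in R$, the automorphism $\theta_r$ induces the identity on $G_1\wr_\Z\Lambda$. So $\rho$ acts trivially on $\bar N$, and $\Gamma_1$ acts on $\bar N$.

\begin{lem}\label{lem:kill}
We have $\bar N\rtimes\Gamma_1=\langle S\cup Y\mid U,V,\tilde\rho\rangle$.
\end{lem}

\begin{proof}
The kernel of $N\rtimes\Gamma_0\to\bar N\rtimes\Gamma_1$ is normally generated by $M$ and $\tilde\rho$. So we must show that $M$ lies in the normal closure of $\tilde\rho$. Given $r\in R$, choose $x$ with $\rho(x)=r$, and let $\sigma_x$ be the copy of $\sigma$ in the $x$-th summand. By \eqref{eq:theta}, the commutator $[\tilde\rho,\sigma_x]$ is $r$ placed at position $0$ of that summand. Conjugating by powers of $\sigma_x$ and by lifts of translations of $X$, we get $r$ at every position of every summand. These elements generate $M$.
\end{proof}

Apply Theorem \ref{thm:rips} to $\Gamma_1$, obtaining $\Gamma=\langle Y\cup\{k_1,k_2\}\mid V'\rangle$. Let $\Gamma$ act on $\bar N$ through $\Gamma_1$, and define
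\[
H=\bar N\rtimes\Gamma.
\]

\begin{lem}
The group $H$ has the finite presentation
\[
\langle S\cup Y\cup\{k_1,k_2\}\mid U,\ V',\ [k_i,n]\ \ (i\in\{1,2\},\ n\in S)\rangle,
\]
which can be computed from $e$.
\end{lem}

\begin{proof}
Write $F(S)$ for the free group on $S$. We have $F(S)*\Gamma=F(\Gamma\times S)\rtimes\Gamma$, where $(\gamma,n)$ stands for $\gamma n\gamma^{-1}$. The relators $[k_i,n]$ say that $(\gamma,n)$ depends only on the coset $\gamma\langle k_1,k_2\rangle$. So they give the group $F(\Gamma_1\times S)\rtimes\Gamma$. The words in $U$ represent elements of $F(\Gamma_1\times S)$. By Lemma \ref{lem:kill}, the quotient of $F(\Gamma_1\times S)$ by the normal closure of their $\Gamma_1$-orbits is $\bar N$. Their $\Gamma$-orbits are the same sets, so imposing $U$ gives $\bar N\rtimes\Gamma$.
\end{proof}

\subsubsection*{Verification}
The group $\bar N$ contains the normal subgroup $G_1^{(X\times\Z)}$. Each element of $H$ acts on this subgroup by permuting the copies of $G_1$ and applying inner automorphisms to them. Since $G^{(\Z^2)}$ is normal in $G_1$, the subgroup
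\[
J=G^{(X\times\Z\times\Z^2)}\cong G^{(\omega)}
\]
is normal in $H$. The quotient is the infinite group
\[
H/J=(Q_1\wr_\Z\Lambda)^{(X)}\rtimes\Gamma.
\]

Each generator of $A_0$ acts computably on the explicitly given group $N$, as does its inverse. So given a word in the generators of $H$, we can compute an element $n\in N$ and a word $\gamma$ in the generators of $\Gamma$ so that the word equals $n\gamma$ in $H$. It is trivial in $H/J$ if and only if $\gamma=1$ in $\Gamma$ and each of the finitely many coordinates of $n$ is trivial in $Q_1\wr_\Z\Lambda$. This is decidable, as $\Gamma$, $Q_1$, and $\Lambda$ have solvable word problem.

Lemma \ref{lem:E} lets us find an element of $N$ representing any given generator of $J$. By searching, we can then write it as a product of conjugates of elements of $S^{\pm1}$. So the embedding $j\colon G^{(\omega)}\to H$ with image $J$ is computable.

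Finally, take a computable list $(r_k)_{k\in\Z}$ of words containing exactly one representative of each coset of $J$. The map $(a,k)\mapsto j(a)r_k$ is a bijection $G^{(\omega)}\times\Z\to H$ which is computable on words. So it is a reduction of $W_{G^{(\omega)}\times\Z}$ to $W_H$. Conversely, given a word $h$, we search for $(a,k)$ with $j(a)r_k=_Hh$. This gives the reverse reduction.
\end{proof}

\section{Finitely presented $*$-universal groups}\label{sec:sugs}

We use the following results of Andrews and Ho. The numbers refer to the arXiv version of their paper.

\begin{thm}[{\cite[Theorems 4.4 and 5.7]{AH}}]\label{thm:AH}
There is a $*$-universal group. If $(G_i)_{i\in\omega}$ is a uniform sequence of non-universal recursively presented groups, then $\bigoplus_iG_i$ is non-universal.
\end{thm}

\begin{cory}\label{cor:nonuniversal}
Every recursively presented group $G$ computably embeds in a finitely presented group $H$ so that $W_H$ and $W_G$ have the same Turing degree, and $H$ is universal if and only if $G$ is. A presentation of $H$ can be computed from one of $G$.
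\end{cory}

\begin{proof}
Take $H$ from Theorem \ref{thm:main}, so that $W_G\le W_H\equiv W_{G^{(\omega)}\times\Z}$. The last ceer is computable from $W_G$. If $G$ is universal, so is $H$. If $G$ is not universal, then neither is $G^{(\omega)}\times\Z$, by Theorem \ref{thm:AH}.
\end{proof}

\begin{thm}\label{thm:fpsug}
Every $*$-universal group computably embeds in a finitely presented $*$-universal group. In particular, finitely presented $*$-universal groups exist.
\end{thm}

\begin{proof}
Let $G$ be $*$-universal and take $H$ from Corollary \ref{cor:nonuniversal}. Then $H$ is not universal. For any nontrivial recursively presented $A$, the universal group $G*A$ computably embeds in $H*A$. So $H*A$ is universal.
\end{proof}

Since the embedding is uniform, we can also locate the index set.

\begin{cory}
The set of finite presentations of $*$-universal groups is $d$-$\Sigma^0_3$-complete.
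\end{cory}

\begin{proof}
By \cite[Theorem 6.1]{AH}, the recursive presentations of $*$-universal groups form a $d$-$\Sigma^0_3$ set, which gives the upper bound. Given $\Sigma^0_3$ sets $S$ and $T$, the proof of that theorem produces, uniformly in $(i,j)$, a recursively presented group $G_{i,j}$ with the following properties. If $i\notin S$, its word problem is low. If $i\in S$ and $j\in T$, it is universal. If $i\in S$ and $j\notin T$, it is $*$-universal.

Let $H_{i,j}$ be the group given by Corollary \ref{cor:nonuniversal}. In the first case, $H_{i,j}*\Z/2\Z$ has low word problem by the normal form theorem for free products, so it is not universal. In the second case, $H_{i,j}$ is universal. In the third case, $H_{i,j}$ is $*$-universal by the proof of Theorem \ref{thm:fpsug}. Thus $H_{i,j}$ is $*$-universal if and only if $i\in S$ and $j\notin T$.
\end{proof}

\section{Finite powers do not suffice}\label{sec:sharp}

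We now show that the degree in Theorem \ref{thm:main} cannot be lowered to that of $W_G^{<\omega}$. The proof uses finite presentability only through the fact that the homomorphisms from a finitely presented group to finite groups can be enumerated. Rauzy \cite{Ra21} used this fact to obstruct Higman embeddings into residually finite groups.

\subsection{Preliminaries on a group of order $64$}

Kiss and P\'alfy \cite{KP98} found a $3$-generated group of order $2^9$ whose lattice of normal subgroups does not embed in the subgroup lattice of any abelian group. We need a related property of a quotient of their group, which we prove directly. Let
\[
K=\langle x_1,x_2,x_3\mid x_i^2,\ [[x_i,x_j],x_k]\ \ (1\le i,j,k\le3)\rangle.
\]
For the rest of this subsection, $\{i,j,k\}=\{1,2,3\}$. Let $M_i$ be the normal closure of $x_i$, and let $M_{ik}$ be the normal closure of $x_ix_k$.

The commutators $c_{ij}=[x_i,x_j]$ are central, and $c_{ij}^2=[x_i^2,x_j]=1$. Both $K/M_k$ and $K/M_{ik}$ are dihedral of order $8$, and $c_{ij}$ is nontrivial in each of them. In $K/M_k$ the other two commutators vanish. So $c_{12},c_{13},c_{23}$ form a basis of the commutator subgroup $K'\cong(\Z/2\Z)^3$, while $x_1,x_2,x_3$ give a basis of $K/K'\cong(\Z/2\Z)^3$. Since $M_i=\langle x_i,c_{ij},c_{ik}\rangle$, we have $M_i\cap M_j=\langle c_{ij}\rangle$.

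\begin{lem}\label{lem:tournament}
There are no elements $y_i$ and $y_{ij}=y_{ji}$ of $K$ so that $y_1\notin K'$ and, whenever $\{i,j,k\}=\{1,2,3\}$:
\begin{enumerate}
\item $y_i\equiv1$ and $y_{ij}\equiv y_j$ modulo $M_i$;
\item $y_i\equiv y_k$ and $y_{ij}\equiv y_{kj}$ modulo $M_{ik}$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose there are. By (1), $y_i\in K'\cup x_iK'$, so $y_1\in x_1K'$. By (2), $y_k\equiv y_1$ modulo $M_{1k}$ for $k=2,3$, which forces $y_k\in x_kK'$. Thus $[y_i,y_j]=c_{ij}$.

By (1), $y_{ij}\equiv y_iy_j$ modulo both $M_i$ and $M_j$. So $y_{ij}$ is exactly one of $y_iy_j$ and $y_jy_i$. Write $i\to j$ if $y_{ij}=y_iy_j$. This orients each edge of a triangle.

Modulo $M_{ik}$ we have $y_iy_j\equiv y_ky_j$ and $y_jy_i\equiv y_jy_k$. These two classes are distinct, since $c_{ij}\notin M_{ik}$. So by (2), $i\to j$ if and only if $k\to j$. Hence every vertex is a source or a sink. But then two vertices are of the same kind, and the edge between them gives a contradiction.
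\end{proof}

\subsection{A family of finitely generated groups}

Following the idea of B.~H.~Neumann's groups \cite{Ne37}, we work inside a product of finite groups. For $e\in\omega$, put $m_e=2^{e+2}$, $\Omega_e=\Z/m_e\Z$, and $D_e=K^{\Omega_e}\rtimes\Sym(\Omega_e)$. We interpret five letters in each $D_e$. The letter $\sigma$ is the cycle $a\mapsto a+1$, and $\tau$ is the transposition of $m_e/2$ and $m_e/2+1$. For $i=1,2,3$, the letter $f_i$ is the function with value $x_i$ at $0$ and $1$ elsewhere.

Let $\vec L=(L_e)_{e\in\omega}$ be a sequence of normal subgroups of $K$ with $L_e=1$ for all odd $e$. We define $G(\vec L)$ to be the subgroup of $\prod_eD_e/L_e^{\Omega_e}$ generated by these five letters. Let $o(\ell)$ be the least odd $e$ with $m_e>4\ell+2$.

\begin{lem}\label{lem:local}
A word of length $\ell$ is trivial in $G(\vec L)$ if and only if it is trivial in $D_e/L_e^{\Omega_e}$ for all $e\le o(\ell)$.
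\end{lem}

\begin{proof}
Since $L_{o(\ell)}=1$, it suffices to show that triviality of the word in $D_e$ does not depend on $e$ once $m_e>4\ell+2$. If $\sigma$ has nonzero exponent sum, then the word moves $0\in\Omega_e$, because the path of this point stays in $[-\ell,\ell]$ and misses the support of $\tau$. Otherwise, the word is a product of conjugates of the $f_i^{\pm1}$ and $\tau^{\pm1}$ by powers $\sigma^j$ with $|j|\le\ell$. These are supported on the disjoint intervals $[-\ell,\ell]$ and $m_e/2+[-\ell,\ell+1]$, respectively. On each interval, the product is computed in the same way for all such $e$.
\end{proof}

\begin{lem}\label{lem:xi}
We can compute words $\xi_{e,i}$ which are trivial in $D_{e'}$ for $e'\neq e$, and which in $D_e$ have value $x_i$ at $0$ and at $1$ and are trivial elsewhere.
\end{lem}

\begin{proof}
Let $d=m_e/2$ and $\xi_{e,i}=[f_i,\sigma^{-d}\tau\sigma^d]$. In $D_{e'}$, the word $\sigma^{-d}\tau\sigma^d$ transposes $m_{e'}/2-d$ and $m_{e'}/2-d+1$. For $e'=e$, these points are $0$ and $1$. For $e'>e$, they lie strictly between $0$ and $m_{e'}$. For $e'<e$, we have $d\equiv0\pmod{m_{e'}}$, so again neither point is $0$.
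\end{proof}

Thus in $G(\vec L)$ we have $\xi_{e,i}=1$ exactly when $x_i\in L_e$, and $\xi_{e,i}=\xi_{e,k}$ exactly when $x_ix_k\in L_e$.

\subsection{The construction}

\begin{thm}\label{thm:sharp}
There is a $5$-generated, residually finite, recursively presented group $G$ so that no finitely presented group $H$ satisfies $W_G\le W_H\le W_G^{<\omega}$.
\end{thm}

\begin{proof}
We build $G=G(\vec L)$ in stages. Each $L_e$ starts as the trivial group and changes at most once, and only if $e$ is even. Let $G_s$ be the group defined by the sequence at stage $s$. By Lemma \ref{lem:local}, the $G_s$ have uniformly solvable word problem. By the same lemma, a word is trivial in $G$ if and only if it is trivial in some $G_s$, and then it is trivial in all later ones. So $G$ is recursively presented. It is residually finite by definition.

Let $\varepsilon$ be the empty word. For each finite presentation $H$ and each pair of partial computable functions $\psi,\phi$, we have a requirement:
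\begin{itemize}
\item[$R_{H,\psi,\phi}$:] It is not the case that $\psi$ reduces $W_G$ to $W_H$, $\phi$ reduces $W_H$ to $W_G^{<\omega}$, $\psi(\varepsilon)=_H1$, and all entries of $\phi(\varepsilon)$ are trivial in $G$.
\end{itemize}
These requirements suffice, since the last two conditions can be arranged for any pair of reductions. Indeed, multiply all values of $\psi$ by $\psi(\varepsilon)^{-1}$. Likewise, multiply those values of $\phi$ which have the same length as $\phi(\varepsilon)$ entrywise by $\phi(\varepsilon)^{-1}$.

The strategy for $R_{H,\psi,\phi}$ chooses a new even number $e$, called its \emph{follower}. It waits for $h_i=\psi(\xi_{e,i})$ to converge for $i=1,2,3$. For a normal subgroup $L$ of $K$, let $H_L$ be the finitely presented group obtained from $H$ by setting $h_i=1$ whenever $x_i\in L$, and $h_i=h_k$ whenever $x_ix_k\in L$. Let $G_s[L]$ and $G[L]$ be defined like $G_s$ and $G$, but with $L_e$ replaced by $L$. We say that two tuples of words \emph{agree over} one of these groups if they have the same length and are equal there entry by entry.

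At stage $s$, the strategy spends $s$ steps searching for one of the following cases.

\smallskip
Case 1: There is a homomorphism from $H$ to a finite group which is nontrivial on some $h_i$. We set $L_e=K$.

\smallskip
Case 2: There are a normal subgroup $L$ of $K$ and words $u,v$ which are equal in $H_L$, so that $\phi(u)$ and $\phi(v)$ converge and do not agree over $G_s[L]$. We set $L_e=L$. By Lemma \ref{lem:local}, the disagreement depends on only finitely many of the $L_{e'}$. We require all later followers to be larger than these $e'$.

\smallskip
Case 3: The tuples $\phi(h_1)$ and $\phi(\varepsilon)$ converge and agree over $G_s[K']$. We set $L_e=K'$.

\smallskip
Order the requirements in type $\omega$. At each stage, we attend to the requirement of highest priority which either has no follower, or has not yet acted with its follower and has found a case. In the first event it chooses a follower. In the second it acts, and all lower-priority requirements lose their followers. Followers are never reused. By induction, each requirement has a final follower and acts at most once with it.

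\subsubsection*{Verification}
Suppose that $R_{H,\psi,\phi}$ fails, so that $\psi$ and $\phi$ are reductions as described in the requirement. Let $e$ be its final follower.

\begin{lem}
The strategy never acts with follower $e$.
\end{lem}

\begin{proof}
After an action in Case 1, each $\xi_{e,i}$ is trivial in $G$. But some $\psi(\xi_{e,i})$ is nontrivial in $H$, a contradiction.

After an action in Case 2, we have $L_e=L$. As $\psi$ is a reduction, the extra relations of $H_L$ already hold in $H$, so $u=_Hv$. No higher-priority requirement acts again, and lower-priority ones use large followers. So $\phi(u)$ and $\phi(v)$ do not agree over $G$, a contradiction.

After an action in Case 3, $\phi(h_1)$ and $\phi(\varepsilon)$ agree over $G$. Then $h_1=_H1$, so $\xi_{e,1}=_G1$. This contradicts $x_1\notin K'$.
\end{proof}

Thus $L_e=1$, and no case is found from some stage on. Two given tuples agree over $G[L]$ if and only if they agree over $G_s[L]$ for all large $s$. So we have the following facts.
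\begin{enumerate}
\item[(a)] Each $h_i$ is trivial in every finite quotient of $H$.
\item[(b)] If $u=v$ in $H_L$, then $\phi(u)$ and $\phi(v)$ agree over $G[L]$.
\item[(c)] The tuples $\phi(h_1)$ and $\phi(\varepsilon)$ do not agree over $G[K']$.
\end{enumerate}
Let $N$ be the normal closure of $h_1,h_2,h_3$ in $H$, and let $n$ be the length of $\phi(\varepsilon)$.

\begin{lem}
There is an injective function $\Phi\colon N\to(K^{\Omega_e})^n$ with $\Phi(1)=1$ so that some coordinate of $\Phi(h_1)$ is not in $K'$, and so that $\Phi(u)\equiv\Phi(v)$ modulo $L$ in every coordinate whenever $u=v$ in $H_L$.
\end{lem}

\begin{proof}
Every $u\in N$ is trivial in $H_K$. By (b), $\phi(u)$ is an $n$-tuple from the kernel of $G\to G[K]$. An element of this kernel is trivial in every factor but the $e$-th, where it lies in $K^{\Omega_e}$. Let $\Phi(u)$ be the tuple of $e$-th components of $\phi(u)$. This is well defined and injective, because $\phi$ is a reduction. The remaining claims are (c) and (b).
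\end{proof}

In particular, $N$ is finite. Applying (a) to the conjugation action $H\to\Aut(N)$, we see that $h_1,h_2,h_3$ commute. Let $c\colon N\to K$ be a coordinate of $\Phi$ with $c(h_1)\notin K'$, and put
\[
y_i=c(h_i),\qquad y_{ij}=c(h_ih_j)=c(h_jh_i)=y_{ji}.
\]
In $H_{M_i}$ we have $h_i=1$ and $h_ih_j=h_j$, which gives condition (1) of Lemma \ref{lem:tournament}. In $H_{M_{ik}}$ we have $h_i=h_k$ and $h_ih_j=h_kh_j$, which gives condition (2). This contradicts that lemma, so every requirement is satisfied.
\end{proof}

\begin{cory}
There is a ceer degree which contains the word problem of a finitely generated recursively presented group, but not that of any finitely presented group. Moreover, Theorem \ref{thm:main} cannot be improved to give $W_H\le W_{G^n\times\Z}$ for some finite $n$, even when $G$ is finitely generated.
\end{cory}

\begin{proof}
Take $G$ from Theorem \ref{thm:sharp}. We have $W_G\le W_{G^n\times\Z}\le W_G^{<\omega}$ for every $n\ge1$, and every finitely presented group $H$ containing $G$ satisfies $W_G\le W_H$.
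\end{proof}

\begin{thebibliography}{99}

\bibitem{AHH} U.~Andrews, M.~Harrison-Trainor, and M.-C.~Ho, \emph{Two results on complexities of decision problems of groups}, Internat. J. Algebra Comput. \textbf{35} (2025), 311--327.

\bibitem{AH} U.~Andrews and M.-C.~Ho, \emph{Algorithmically finite, universal, and $*$-universal groups}, J. Symb. Log., to appear; arXiv:2402.01882.

\bibitem{Br87} K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra \textbf{44} (1987), 45--75.

\bibitem{Cl67} C.~R.~J.~Clapham, \emph{An embedding theorem for finitely generated groups}, Proc. London Math. Soc. (3) \textbf{17} (1967), 419--430.

\bibitem{Co06} Y.~de~Cornulier, \emph{Finitely presented wreath products and double coset decompositions}, Geom. Dedicata \textbf{122} (2006), 89--108.

\bibitem{Da15} A.~Darbinyan, \emph{Group embeddings with algorithmic properties}, arXiv:1708.04397.

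\bibitem{De23} V.~Delle~Rose, L.~San~Mauro, and A.~Sorbi, \emph{Classifying word problems of finitely generated algebras via computable reducibility}, Internat. J. Algebra Comput. \textbf{33} (2023), 751--768.

\bibitem{Hi61} G.~Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961), 455--475.

\bibitem{KP98} E.~W.~Kiss and P.~P.~P\'alfy, \emph{A lattice of normal subgroups that is not embeddable into the subgroup lattice of an abelian group}, Math. Scand. \textbf{83} (1998), 169--176.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Ma70} Yu.~V.~Matiyasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem{Ne37} B.~H.~Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. \textbf{12} (1937), 120--127.

\bibitem{NN59} B.~H.~Neumann and H.~Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. \textbf{34} (1959), 465--479.

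\bibitem{NS18} A.~Nies and A.~Sorbi, \emph{Calibrating word problems of groups via the complexity of equivalence relations}, Math. Structures Comput. Sci. \textbf{28} (2018), 457--471.

\bibitem{OAI} OpenAI, \emph{A universal group of type $F_\infty$}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Ra21} E.~Rauzy, \emph{Obstruction to a Higman embedding theorem for residually finite groups with solvable word problem}, J. Group Theory \textbf{24} (2021), 445--452.

\bibitem{Ri82} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. \textbf{14} (1982), 45--47.

\bibitem{Va75} M.~K.~Valiev, \emph{On polynomial reducibility of word problem under embedding of recursively presented groups in finitely presented groups}, Mathematical Foundations of Computer Science 1975, Lecture Notes in Comput. Sci., vol.~32, Springer, 1975, 432--438.

\end{thebibliography}

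\end{document}
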